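\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Entire solutions of Hessian equations: a short proof]
{A short proof of the existence of entire solutions of Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Wang and Bao that the
$k$-Hessian equation has a unique entire $k$-convex solution asymptotic to a
given quadratic polynomial. One explicit subsolution serves both for the decay
rate and for a global Hessian bound, so that only the classical theory of
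uniformly elliptic equations is needed. The proof also allows asymptotic
matrices that are not positive definite.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we consider the Hessian equation
\begin{equation}\label{eq:main}
\sigma_k(\lambda(D^2u))=f\quad\text{in}\ \R^n,
\end{equation}
where $n\geq3$, $1\leq k\leq n$, and $f$ tends to $1$ at infinity. As usual,
$\lambda(D^2u)$ is the vector of eigenvalues of $D^2u$, and
$$\sigma_k(\lambda)=\sum_{i_1<\cdots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}.$$
The extreme cases $k=1$ and $k=n$ are the Poisson and Monge-Amp\`ere equations.
Given a polynomial
$$Q(x)=\tfrac12x^TAx+b\cdot x+c,$$
and assuming $f-1=O(|x|^{-\beta})$ with $\beta>2$, we look for a solution such
that, as $|x|\to\infty$,
\begin{equation}\label{eq:asym}
u(x)-Q(x)=
\begin{cases}
O(|x|^{2-\min\{\beta,n\}}),&\text{if}\ \beta\neq n,\\
O(|x|^{2-n}\ln|x|),&\text{if}\ \beta=n.
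\end{cases}
\end{equation}

For $k=n$, entire solutions with prescribed quadratic asymptotics were found by
Caffarelli-Li \cite{CL} when $f-1$ has compact support, and by Bao-Li-Zhang
\cite{BLZ} when $f-1$ has power decay. See also Bao-Xiong-Zhou \cite{BXZ}.

For general $k$, the problem was solved by Wang-Bao \cite[Theorem 1.2]{WB} in
three stages. They first solve Dirichlet problems on ellipsoids by the theorem
of Caffarelli-Nirenberg-Spruck \cite{CNS}, and bound the solutions by glued
barriers, built with the help of auxiliary Hessian and Monge-Amp\`ere problems.
They then pass to the limit using the interior gradient and Pogorelov type
estimates of Chou-Wang \cite{CW}. This gives $u-Q=O(1)$, and the rate
\eqref{eq:asym} is finally obtained by an iteration involving derivatives of
$u$ up to order four. The same paper contains a separate Liouville theorem for
$f\equiv1$, since strengthened by Hu-Jiao \cite{HJ}, which we do not treat here.

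The closest later work concerns exterior Dirichlet problems. Bao and Jiang
introduced barriers that are radial in the metric of the operator linearized at
$A$; see the accounts in Lei-Li \cite{LL} and Liao-Bao \cite{LB}. With such
barriers, Liao-Bao \cite{LB} obtained the rates \eqref{eq:asym} for Hessian
quotient equations and every admissible $A$. Their far-field barriers are
defined outside a large ellipsoid and are glued to inner ones, and their proof
uses second derivative estimates up to the boundary of expanding annuli.

To state the result, let
$$\Gamma_k=\{\lambda\in\R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.$$
A $C^2$ function $u$ is called $k$-convex if
$\lambda(D^2u)\in\overline\Gamma_k$ everywhere. We shall prove

\begin{theorem}\label{thm:main}
Let $n\geq3$, $1\leq k\leq n$, $0<\gamma<1$ and $\beta>2$. Suppose that
$f\in C^{2,\gamma}_{\mathrm{loc}}(\R^n)$ satisfies
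\begin{equation}\label{eq:f}
\inf_{\R^n}f>0\quad\text{and}\quad
|f-1|+|Df|+|D^2f|=O(|x|^{-\beta})\quad\text{as}\ |x|\to\infty.
\end{equation}
Let $A$ be a real symmetric matrix with $\lambda(A)\in\Gamma_k$ and
$\sigma_k(\lambda(A))=1$, and let $b\in\R^n$, $c\in\R$. Then \eqref{eq:main}
has exactly one $k$-convex solution $u$ satisfying \eqref{eq:asym}, and
$u\in C^{4,\gamma}_{\mathrm{loc}}(\R^n)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.2]{WB}. There it is assumed in
addition that $A$ is positive definite, that $f$ is $C^3$ near infinity, and
that $D^m(f-1)=O(|x|^{-\beta-m})$ for $m=0,1,2,3$.
\end{remark}

Let us describe the proof. We write down, by a single formula, a smooth strict
subsolution $\underline u$ on all of $\R^n$ that already satisfies
\eqref{eq:asym}. We then solve a uniformly elliptic Bellman equation in place
of \eqref{eq:main}. The maximum principle, applied to a second difference of
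the solution $u$ plus $\underline u-u$, bounds $D^2u$ from above independently
of the ellipticity constants. This forces $u$ to solve \eqref{eq:main}. Thus
there is no gluing and no iteration at infinity, and no existence theorem or a
priori estimate for Hessian equations is used. We rely on the Evans-Krylov and
Schauder theories, as does \cite{WB}.

Several ingredients are borrowed. Exhaustion between two barriers is the scheme
of \cite{CL,WB}. The coordinates are those of Bao and Jiang. The use of a radial
potential of the linearized operator as a supersolution, and of Taylor's formula
at $A$ to check a subsolution, can be found in \cite{LB}. The use of
$\underline u-u$ in second derivative estimates is familiar from Guan-Spruck
\cite{GS}. Second differences are a classical tool for concave equations, and
the principle that semiconcavity and a positive right hand side make a
degenerate Bellman equation uniformly elliptic appears, for instance, in
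Caffarelli-Charro \cite{CCh}. What we add is the global subsolution
\eqref{eq:sub} and the way these ingredients are combined.

Section \ref{sec-2} constructs the barriers, and Section \ref{sec-3} contains
the proof of Theorem \ref{thm:main}.

Throughout, $B_r=\{|x|<r\}$, all matrices are real and symmetric, and $|X|$ is
the operator norm. We write
$$\Gamma=\{X:\lambda(X)\in\Gamma_k\},\quad
F(X)=[\sigma_k(\lambda(X))]^{\frac1k},\quad
DF=\Big(\frac{\partial F}{\partial X_{ij}}\Big),\quad g=f^{\frac1k}.$$
We use only the following standard algebraic properties of $F$ (see \cite{CNS}).
\begin{itemize}
\item[(F)] $\Gamma$ is an open convex cone containing the positive definite
matrices. The function $F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is
concave and homogeneous of degree one. It is positive in $\Gamma$ and zero on
$\partial\Gamma$, and $DF$ is positive definite in $\Gamma$.
\end{itemize}
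Since $f>0$, the $k$-convex solutions of \eqref{eq:main} are the functions with
$D^2u\in\Gamma$ and $F(D^2u)=g$. For $X,Y\in\Gamma$ and $t\geq0$, concavity and
homogeneity give
\begin{gather}
F(X)\leq\tr(DF(Y)X),\quad\text{with equality if}\ X=Y,\label{eq:tangent}\\
X+tI\in\Gamma\quad\text{and}\quad F(X+tI)\geq F(X)+tF(I).\label{eq:add}
\end{gather}

\section{Construction of global barriers}\label{sec-2}

In this section we build a subsolution and a supersolution with the asymptotic
behavior \eqref{eq:asym}.

We begin with a normalization. Let $P=DF(A)^{1/2}$, and replace $u(x)$, $g(x)$,
$Q(x)$ by $u(Px)$, $g(Px)$, $Q(Px)$. Then $A$, $\Gamma$ and $F(X)$ are replaced
by $PAP$, $P\Gamma P$ and $F(P^{-1}XP^{-1})$. This preserves (F) and
\eqref{eq:asym}. Keeping the same letters, we assume from now on that
\begin{equation}\label{eq:normal}
DF(A)=I,\quad\text{so that}\quad\tr A=F(A)=1\quad\text{and}\quad
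F(X)\leq\tr X\ \ \text{in}\ \Gamma.
\end{equation}

Write $r=|x|$, and let
$$\omega(r)=(1+r^2)^{-\frac\beta2},\qquad
\delta_zv(x)=\frac{v(x+z)+v(x-z)-2v(x)}{|z|^2}.$$
By \eqref{eq:f}, $|g-1|+|D^2g|\leq C\omega$ in $\R^n$. Also
$\omega(|x+z|)\leq C\omega(|x|)$ for $|z|\leq1$. Hence we can fix $K>0$ such that
\begin{equation}\label{eq:g}
|g-1|\leq K\omega\quad\text{and}\quad\delta_zg\geq-K\omega
\quad\text{in}\ \R^n,\quad\text{for all}\ 0<|z|\leq1.
\end{equation}

\begin{prop}\label{prop:barrier}
There exist $\underline u,\overline u\in C^\infty(\R^n)$, both satisfying
\eqref{eq:asym}, such that $\underline u\leq Q\leq\overline u$ and
$$D^2\underline u\in\Gamma,\qquad F(D^2\underline u)\geq g+K\omega,\qquad
\Delta\overline u\leq g\qquad\text{in}\ \R^n.$$
\end{prop}

\begin{proof}
Let
$$h(r)=\int_0^1t^{n-1}\omega(tr)\,\mathrm dt
=r^{-n}\int_0^rt^{n-1}\omega(t)\,\mathrm dt.$$
This is a smooth function of $r^2$, and $rh'+nh=\omega$. Since $\omega$ is
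decreasing, $0<\omega\leq nh$. As $r\to\infty$, we have
$h=O(r^{-\min\{\beta,n\}})$ if $\beta\neq n$, and $h=O(r^{-n}\ln r)$ if
$\beta=n$. For constants $\varepsilon,M>0$ to be chosen, define
\begin{align}
\overline u(x)&=Q(x)+K\int_{|x|}^\infty t\,h(t)\,\mathrm dt,\notag\\
\underline u(x)&=Q(x)-\varepsilon\int_{|x|}^\infty
t\ln\big(1+Mh(t)\big)\,\mathrm dt.\label{eq:sub}
\end{align}
Since $\min\{\beta,n\}>2$ and $0<\ln(1+Mh)\leq Mh$, the integrals converge, both
functions satisfy \eqref{eq:asym}, and $\underline u\leq Q\leq\overline u$.

If $Dv=p(r)x$, then $D^2v=pI+rp'\,e\otimes e$, where $e=x/r$ (any unit vector
if $x=0$). In particular,
$$\Delta\overline u=\tr A-K(nh+rh')=1-K\omega\leq g.$$
To compute $D^2\underline u$, put
$$s=\frac{Mh}{1+Mh},\qquad q=\frac{M\omega}{1+Mh},\qquad\tau=\ln(1+Mh)-s.$$
Then $0<s<1$, $0<q\leq ns$, $\tau=-\ln(1-s)-s\geq s^2/2$, and
$$D^2\underline u=A+\varepsilon N+\varepsilon\tau I,\quad\text{where}\quad
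N=sI+(q-ns)\,e\otimes e.$$
The eigenvalues of $N$ are $s,\dots,s,\,q-(n-1)s$. Thus $\tr N=q$ and
$|N|\leq ns$, whence $|N|\leq n$ and $|N|^2\leq2n^2\tau$.

By \eqref{eq:normal} and Taylor's formula, there are $\rho,C_0>0$ such that
$$A+X\in\Gamma\quad\text{and}\quad F(A+X)\geq1+\tr X-C_0|X|^2
\quad\text{for}\ |X|\leq\rho.$$
Let $\mu=F(I)/2$, and fix $\varepsilon>0$ with $n\varepsilon\leq\rho$ and
$2C_0n^2\varepsilon\leq\mu$. For every $M>0$, it follows from \eqref{eq:add}
that $D^2\underline u\in\Gamma$ and
$$F(D^2\underline u)\geq F(A+\varepsilon N)+2\varepsilon\mu\tau
\geq1+\varepsilon q-2C_0n^2\varepsilon^2\tau+2\varepsilon\mu\tau
\geq1+\varepsilon q+\varepsilon\mu\tau.$$
Define $T$ by $\varepsilon\mu(\ln T-1)=2K$, and take $M=2KT/\varepsilon$. Where
$1+Mh\geq T$, we have $\varepsilon\mu\tau\geq2K\geq2K\omega$. Where $1+Mh<T$, we
have $\varepsilon q\geq\varepsilon M\omega/T=2K\omega$. In both cases
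$F(D^2\underline u)\geq1+2K\omega\geq g+K\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec-3}

In this section we replace $F$ by a uniformly elliptic operator $G$, solve
$G(D^2u)=g$, and show that the solution satisfies $F(D^2u)=g$.

We quote the classical theorem of Evans and Krylov on uniformly elliptic Bellman
equations. For (i), see \cite[Theorem 17.18]{GT}, applied to a countable dense
subset of $\mathcal E$. For (ii), see \cite[Theorems 6.6 and 8.1]{CC}.

\begin{theorem}\label{thm:EK}
Let $\mathcal E$ be a nonempty compact set of positive definite matrices,
$G(X)=\min_{a\in\mathcal E}\tr(aX)$, and $g\in C^2(\R^n)$.
\begin{itemize}
\item[(i)] For $R>0$ and $\varphi\in C^\infty(\R^n)$, there exists
$v\in C^2(B_R)\cap C^0(\overline B_R)$ with $G(D^2v)=g$ in $B_R$ and $v=\varphi$
on $\partial B_R$.
\item[(ii)] There exists $\alpha=\alpha(n,\mathcal E)\in(0,1)$ such that every
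bounded $C^2$ solution of $G(D^2v)=g$ in $B_{2r}$ satisfies
$$\|v\|_{C^{2,\alpha}(\overline B_r)}\leq C(n,\mathcal E,r)
\big(\|v\|_{L^\infty(B_{2r})}+\|g\|_{C^2(\overline B_{2r})}\big).$$
\end{itemize}
\end{theorem}

We also use the weak maximum principle. Suppose that $\tr(a(x)D^2w)\geq0$, where
$a(x)$ is positive definite at each point. Then the maximum of $w$ over a closed
ball is attained on the boundary, because $w+\eta|x|^2$ has no interior maximum
for $\eta>0$. In particular, if the inequality holds in $\R^n$ and $w\to0$ at
infinity, then $w\leq0$. No regularity of $a$ is required.

Let $\underline u,\overline u$ be as in Proposition \ref{prop:barrier}, and let
$g_0=\inf_{\R^n}g\in(0,1]$. Since $\overline u-\underline u$ is bounded, we can
fix $\Lambda>0$ so large that
\begin{equation}\label{eq:Lambda}
F(\Lambda I)>1\quad\text{and}\quad
A+(\overline u-\underline u)I\leq\Lambda I\quad\text{in}\ \R^n.
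\end{equation}
Define
$$\mathcal K=\{Y\in\Gamma:F(Y)\geq g_0,\ Y\leq\Lambda I\}.$$
This convex set contains $A$ and $\Lambda I$. It is closed since $F=0$ on
$\partial\Gamma$. It is bounded since its elements satisfy $Y\leq\Lambda I$ and,
by \eqref{eq:normal}, $\tr Y>0$. Therefore Theorem \ref{thm:EK} applies to the
concave function
$$G(X)=\min_{Y\in\mathcal K}\tr(DF(Y)X),$$
which is defined for all symmetric $X$. By \eqref{eq:tangent} and $DF(A)=I$,
\begin{equation}\label{eq:G}
G\geq F\ \ \text{in}\ \Gamma,\qquad G=F\ \ \text{on}\ \mathcal K,\qquad
G(X)\leq\tr X\ \ \text{for all}\ X.
\end{equation}
The next lemma shows that an upper bound for the Hessian is enough to return
from $G$ to $F$.

\begin{lemma}\label{lem:return}
If $X\leq\Lambda I$ and $G(X)\geq g_0$, then $X\in\mathcal K$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$, let $X_t=(1-t)\Lambda I+tX\leq\Lambda I$. Since $G$ is
concave and $G(\Lambda I)=F(\Lambda I)>g_0$, we have $G(X_t)>g_0$ for $t<1$. Let
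$t_0$ be the largest $t\in[0,1]$ with $X_t\in\mathcal K$. If $t_0<1$, then
$F(X_{t_0})=G(X_{t_0})>g_0$. As $\Gamma$ is open and $F$ is continuous,
$X_t\in\mathcal K$ for some $t\in(t_0,1)$, a contradiction. Hence $t_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $v$ is a $C^2$ solution of $G(D^2v)=g$, choose at each point $x$ a matrix
$Y(x)\in\mathcal K$ attaining the minimum in $G(D^2v(x))$, and set
$L_vw=\tr(DF(Y(x))D^2w)$. Then
\begin{equation}\label{eq:L}
L_vv=g\quad\text{and}\quad L_vw\geq G(D^2w)\quad\text{for every}\ w\in C^2.
\end{equation}
In particular, by \eqref{eq:G} and Proposition \ref{prop:barrier},
\begin{equation}\label{eq:compare}
L_v(\underline u-v)\geq F(D^2\underline u)-g\geq K\omega,\qquad
\Delta(v-\overline u)\geq G(D^2v)-g=0.
\end{equation}

\emph{Step 1. An entire solution of $G(D^2u)=g$.} By Theorem \ref{thm:EK}(i),
there is a solution $u_R$ of $G(D^2u_R)=g$ in $B_R$ with $u_R=Q$ on
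$\partial B_R$. Since $\underline u\leq Q\leq\overline u$, \eqref{eq:compare}
and the maximum principle give $\underline u\leq u_R\leq\overline u$ in $B_R$.
By Theorem \ref{thm:EK}(ii), along a sequence $R\to\infty$, $u_R$ converges in
$C^2_{\mathrm{loc}}(\R^n)$ to a function $u\in C^{2,\alpha}_{\mathrm{loc}}(\R^n)$
with
$$G(D^2u)=g\quad\text{and}\quad\underline u\leq u\leq\overline u
\quad\text{in}\ \R^n.$$
Thus $u$ satisfies \eqref{eq:asym}.

\emph{Step 2. The function $u$ solves $F(D^2u)=g$.} Fix $z$ with $0<|z|\leq1$.
Applying \eqref{eq:L} to the translates of $u$, we get
$L_u[u(\cdot\pm z)]\geq g(\cdot\pm z)$. Hence, by \eqref{eq:g},
$$L_u(\delta_zu)\geq\delta_zg\geq-K\omega.$$
Since $\delta_zQ$ is constant, \eqref{eq:compare} shows that
$$w=\delta_z(u-Q)+\underline u-u$$
satisfies $L_uw\geq0$ in $\R^n$. Moreover, $w\to0$ at infinity, because $u-Q$
and $\underline u-Q$ do and $z$ is fixed. Therefore $w\leq0$. Letting $z\to0$
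along each direction and using \eqref{eq:Lambda}, we obtain
$$D^2u\leq A+(u-\underline u)I\leq\Lambda I\quad\text{in}\ \R^n.$$
As $G(D^2u)=g\geq g_0$, Lemma \ref{lem:return} gives
$D^2u\in\mathcal K\subset\Gamma$, and so $F(D^2u)=G(D^2u)=g$.

\emph{Step 3. Regularity.} A first difference quotient of $u$ with increment $z$
solves a linear equation whose right hand side is the difference quotient of $g$
and whose coefficient matrix is
$$\int_0^1DF\big((1-t)D^2u(x)+tD^2u(x+z)\big)\,\mathrm dt.$$
Since $\mathcal K$ is a compact convex subset of $\Gamma$, these coefficients
are uniformly elliptic and locally $C^\alpha$, uniformly for $|z|\leq1$. The
interior Schauder estimates give $u\in C^{3,\alpha}_{\mathrm{loc}}$ and
$$\tr\big(DF(D^2u)\,D^2(D_lu)\big)=D_lg\in C^{1,\gamma}_{\mathrm{loc}},
\quad l=1,\dots,n.$$
The coefficients are now in $C^{1,\alpha}_{\mathrm{loc}}$, so linear regularity
\cite[Theorem 6.17]{GT} yields $u\in C^{4,\min\{\alpha,\gamma\}}_{\mathrm{loc}}$.
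They are then in $C^2$, and the same theorem yields
$u\in C^{4,\gamma}_{\mathrm{loc}}$.

\emph{Step 4. Uniqueness.} Let $v\in C^2(\R^n)$ satisfy $D^2v\in\Gamma$,
$F(D^2v)=g$ and \eqref{eq:asym}. By \eqref{eq:tangent},
$$\tr\big(DF(D^2u)\,D^2(v-u)\big)\geq F(D^2v)-F(D^2u)=0,$$
and $v-u\to0$ at infinity. Hence $v\leq u$. Exchanging $u$ and $v$ gives $v=u$.

Undoing the linear change of variables of Section \ref{sec-2}, we obtain Theorem
\ref{thm:main}.
\end{proof}

\end{document}
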